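# A short proof of the Nicaise–Paunonen–Seifert resolvent estimate for boundary-coupled systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nicaise, Paunonen and Seifert bounded the resolvent of two coupled impedance passive boundary nodes in terms of the two components. We give a short, self-contained proof of their theorem in full generality, with explicit constants. The resolvent equation is reduced to one equation in the boundary space, and a single energy inequality gives both its solvability and the bound. The proof uses no system nodes, duality theory, feedback theory or block resolvent formulas.

## 1. Introduction

### 1.1 Setting

All spaces are non-zero complex Hilbert spaces, and domains carry the graph norm. Let $L\colon D(L)\subseteq X\to X$ be linear and let $G,K\in\mathcal B(D(L),U)$. The triple $(G,L,K)$ is an *impedance passive boundary node* on $(U,X,U)$ if $L|_{\ker G}$ generates a $C_0$-semigroup, $G$ has a right inverse $G^r\in\mathcal B(U,D(L))$, and
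$$\operatorname{Re}\langle Lx,x\rangle\le \operatorname{Re}\langle Gx,Kx\rangle,\qquad x\in D(L).\tag{1}$$

The generator $L|_{\ker G}$ is dissipative, so its resolvent $R(\lambda)$ exists for $\operatorname{Re}\lambda>0$. Wherever $R(\lambda)$ exists, put
$$H(\lambda)=G^r-R(\lambda)(\lambda-L)G^r,\qquad P(\lambda)=KH(\lambda).$$
Both $R(\lambda)$ and $H(\lambda)$ are bounded as maps into $D(L)$, and we have $(\lambda-L)H(\lambda)=0$ and $GH(\lambda)=I$. Since $\lambda-L$ is injective on $\ker G$,
$$x\in D(L),\quad(\lambda-L)x=y,\quad Gx=u\qquad\Longleftrightarrow\qquad x=R(\lambda)y+H(\lambda)u.\tag{2}$$
In particular, $H$ and $P$ are the usual transfer functions.

Now let $(G_j,L_j,K_j)$, $j=1,2$, be impedance passive boundary nodes on $(U_j,X_j,U_j)$. Write $A_j=L_j|_{\ker G_j}$, and define $R_j,H_j,P_j$ as above. Given $J\in\mathcal B(U_1,U_2)$, the *coupled operator* on $X_1\times X_2$ is $A=\operatorname{diag}(L_1,L_2)$ with domain
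$$D(A)=\{(x_1,x_2)\in D(L_1)\times D(L_2):\ G_1x_1=J^*K_2x_2,\ \ G_2x_2=-JK_1x_1\}.$$

It is compared with a damped version of the first node. Fix a self-adjoint $Q\in\mathcal B(U_2)$ with $Q\ge0$, and put
$$G_0=G_1+J^*QJK_1,\qquad A_0=L_1|_{\ker G_0}.$$
The operator $G_0$ also has a bounded right inverse. To see this, let $S=J^*Q^{1/2}$ and $T=S^*P_1(1)$. By (1) we have $\operatorname{Re}P_1(1)\ge0$, so $I+TS$ is coercive and therefore invertible. Hence $G_0H_1(1)=I+ST$ is invertible, with inverse $I-S(I+TS)^{-1}T$. Thus $R_0(\lambda)$ and $H_0(\lambda)$ are defined as above for $\lambda\in\rho(A_0)$, and (2) holds for the pair $(G_0,L_1)$.

### 1.2 The theorem

The following is the main result of Nicaise, Paunonen and Seifert [6, Theorem 3.1], with the constants made explicit.

**Theorem 1.** *Let $E\subseteq\mathbb R$ be non-empty with $iE\subseteq\rho(A_0)\cap\rho(A_2)$, and let $r>0$. Suppose that $M_0,M_2,N_0\colon E\to[r,\infty)$ and $\eta\colon E\to(0,\infty)$ satisfy, for all $s\in E$,*
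$$\|R_j(is)\|\le M_j(s)\ \ (j=0,2),\qquad \|H_0(is)\|\le N_0(s),\qquad \operatorname{Re}P_2(is)\ge\eta(s)I.$$
*Then $A$ generates a contraction semigroup, $iE\subseteq\rho(A)$, and*
$$\|(is-A)^{-1}\|\le 2M_0(s)+5\kappa^2N_0(s)^2M_2(s)^2\,\frac{\mu(s)}{\eta(s)},\qquad s\in E,$$
*where $\mu(s)=1+\|P_2(1+is)\|^2$ and $\kappa=(1+\|Q\|)(\|J\|+1/r)(1+2/r)$.*

### 1.3 Previous work

Well-posedness of such couplings was studied by Aalto and Malinen [1], and resolvent estimates for coupled passive regular systems by Paunonen [7]. The only proof of Theorem 1 that I know of is the original one in [6]. It has four stages.

1. Transfer function estimates are proved by passing to system nodes and using their duality and output feedback theory (Propositions 2.4 and 2.6 there).
2. A $2\times2$ block formula for $(\lambda-A)^{-1}$ is derived from an unbounded Schur complement whose domain depends on $\lambda$ (Lemma 3.4).
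3. Generation is proved separately, by another resolvent formula off the imaginary axis (Proposition 3.5).
4. The Schur complement is inverted on the axis using a lower bound and a dense range theorem. The four blocks are then estimated.

Fkirine and Paunonen [3] follow the same Schur complement and duality scheme to prove a variant with bounded input and output operators. The later papers [8, 10] quote the theorem and apply it to wave–heat networks.

### 1.4 What is new

The contribution of this note is the proof, which rests on two simplifications.

- **One inequality gives existence, uniqueness and the bound.** We join $Q$ to $P_2(is)$ by a line segment. The energy inequality (7) below holds along the whole segment, so it shows that a bounded operator on $U_2$ is invertible. At the endpoint it bounds the whole solution at once. Generation follows as a consequence. This replaces stages 2–4.
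- **One test vector replaces duality.** The only output estimate we need follows by inserting a suitable vector into (1). This replaces stage 1.

Some ingredients come from [6]. The idea of representing $x_1$ through $A_0$ and absorbing the boundary term by dissipation is theirs. So are the estimates in Step 1, where only the proof of the bound on $K_2$ is different. Inequality (4) is a form of Staffans's frequency-domain description of passivity [9, Theorem 4.2]. We prove everything we use from these sources.

Beyond basic Hilbert space theory, we need two textbook facts.

**Lumer–Phillips theorem** [2, Corollary II.3.20]. If $T$ is a dissipative operator on a Hilbert space and $\varepsilon-T$ is surjective for some $\varepsilon>0$, then $T$ is densely defined and generates a contraction semigroup.

**Method of continuity** [4, Theorem 5.2]. If $B\in\mathcal B(U)$ and $\|w\|\le C\|(I+tB)w\|$ for all $w\in U$ and $t\in[0,1]$, then $I+B$ is invertible.

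The second fact is just the Neumann series: invertibility passes from $t$ to $t'$ whenever $C\|B\|\,|t-t'|<1$, and it holds at $t=0$.

## 2. Proof of Theorem 1

Fix $s\in E$. We omit the arguments $s$ and $is$, so that $M_2=M_2(s)$, $R_2=R_2(is)$, and so on.

### Step 1. Bounds for the second node

Put $p=\mu^{1/2}$ and $m=(2+M_2)p$. We claim that
$$\|R_2\|,\ \|H_2\|,\ \|K_2R_2\|,\ \|P_2\|\ \le\ m.\tag{3}$$

Write $\tilde H=H_2(1+is)$ and $\tilde P=P_2(1+is)$, and note that $p\ge\max\{1,\|\tilde P\|\}$. For $x\in\ker G_2$ and $v\in U_2$, let $f=(1+is-L_2)x$ and $z=x-\tilde Hv$. Then
$$L_2z=(1+is)z-f,\qquad G_2z=-v,\qquad K_2z=K_2x-\tilde Pv.$$
Applying (1) to $z$ gives
$$\|z\|^2-\operatorname{Re}\langle f,z\rangle+\operatorname{Re}\langle v,K_2x\rangle\le p\|v\|^2.\tag{4}$$

Taking $x=0$ yields $\|\tilde H\|\le\sqrt p$. Taking instead $v=K_2x/(2p)$, and using $\|z\|^2-\operatorname{Re}\langle f,z\rangle\ge-\|f\|^2/4$, yields $\|K_2x\|\le\sqrt p\,\|f\|$. For $x=R_2y$ we have $f=y+R_2y$, so
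$$\|K_2R_2\|\le(1+M_2)\sqrt p.$$
Since $(is-L_2)\tilde H=-\tilde H$ and $G_2\tilde H=I$, formula (2) gives
$$H_2=\tilde H+R_2\tilde H,\qquad P_2=\tilde P+K_2R_2\tilde H.$$
Hence $\|H_2\|\le(1+M_2)\sqrt p$ and $\|P_2\|\le(2+M_2)p$. This proves (3).

### Step 2. The energy inequality

Let $y=(y_1,y_2)\in X_1\times X_2$ and $g=K_2R_2y_2$. A vector $x=(x_1,x_2)$ lies in $D(A)$ and solves $(is-A)x=y$ if and only if there are $u,w\in U_2$ such that
$$x_2=R_2y_2+H_2u\tag{5}$$
and, with $t=1$,
$$x_1=R_0y_1+H_0J^*w,\qquad u=-JK_1x_1,\qquad w=g+t(P_2-Q)u.\tag{6}$$

Indeed, put $u=-JK_1x_1$. By (2), equation (5) says that $(is-L_2)x_2=y_2$ and $G_2x_2=u$, and it implies $K_2x_2=g+P_2u$. Since $G_0x_1=G_1x_1-J^*Qu$, the other coupling condition $G_1x_1=J^*K_2x_2$ becomes $G_0x_1=J^*w$ with $w=g+(P_2-Q)u$. Now apply (2) to $(G_0,L_1)$.

Next, consider any solution of (6), with *arbitrary* $t\in[0,1]$, $y_1\in X_1$ and $g\in U_2$. It satisfies
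$$L_1x_1=isx_1-y_1,\qquad G_1x_1=J^*(w+Qu)=J^*\big(g+tP_2u+(1-t)Qu\big).$$
So (1), applied to $x_1$, reads
$$\operatorname{Re}\langle g+tP_2u+(1-t)Qu,\,u\rangle\le\operatorname{Re}\langle y_1,x_1\rangle.$$
Since $\operatorname{Re}P_2\ge\eta I$ and $Q\ge0$, we obtain
$$t\eta\|u\|^2\le\|y_1\|\,\|x_1\|+\|g\|\,\|u\|.\tag{7}$$

### Step 3. Solvability

Let $B=(P_2-Q)JK_1H_0J^*\in\mathcal B(U_2)$. Eliminating $x_1$ and $u$ turns (6) into the single equation
$$(I+tB)w=g-t(P_2-Q)JK_1R_0y_1.$$
Given $w\in U_2$ and $t\in[0,1]$, choose $y_1=0$ and $g=(I+tB)w$. Then (7) gives $t\|u\|\le\|g\|/\eta$, and the last equation in (6) gives
$$\|w\|\le\big(1+\eta^{-1}\|P_2-Q\|\big)\,\|(I+tB)w\|.$$
By the method of continuity, $I+B$ is invertible. So for $t=1$ the system (5)–(6) has exactly one solution for each $y$. That is, $is-A$ is bijective.

### Step 4. The bound

Let $(is-A)x=y$ with $\|y\|=1$, and put
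$$b=m+\|H_0J^*\|\,(m+\|Q\|).$$
By (3), we have $\|g\|\le m\le b$ and $\eta\le\|P_2\|\le b$. From (3) and (5)–(7) with $t=1$,
$$\|x\|\le M_0+b+b\|u\|,\qquad \eta\|u\|^2\le\|x\|+b\|u\|.$$
As $3b\|u\|\le\eta\|u\|^2+9b^2/(4\eta)$, the second inequality gives $2b\|u\|\le\|x\|+9b^2/(4\eta)$. Inserting this in the first gives $\|x\|\le 2M_0+2b+9b^2/(4\eta)$. Since $b\le b^2/\eta$, we conclude that $is\in\rho(A)$ and
$$\|(is-A)^{-1}\|\le 2M_0+\frac{5b^2}{\eta}.\tag{8}$$
This implies the stated estimate, because $m\ge1$ and $N_0,M_2\ge r$ give
$$b\le(1+\|Q\|)(1+\|J\|N_0)(2+M_2)\mu^{1/2}\le\kappa N_0M_2\,\mu^{1/2}.$$

### Step 5. Generation

For $x\in D(A)$, adding the inequalities (1) for the two nodes gives
$$\operatorname{Re}\langle Ax,x\rangle\le\operatorname{Re}\langle J^*K_2x_2,K_1x_1\rangle-\operatorname{Re}\langle JK_1x_1,K_2x_2\rangle=0.$$
Take any $s\in E$. Then $A-is$ is dissipative, and $is+\varepsilon\in\rho(A)$ for small $\varepsilon>0$ because $\rho(A)$ is open. By the Lumer–Phillips theorem, $A-is$ generates a contraction semigroup, and hence so does $A$. $\blacksquare$

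## 3. The two other versions of the theorem

The same argument gives the two other forms of the estimate in [6]. This section is not needed for Theorem 1.

### 3.1 Strict damping

**Corollary 2.** *In Theorem 1, suppose that $Q\ge cI$ for some $c>0$. Then*
$$\|(is-A)^{-1}\|\le C\,M_0(s)M_2(s)^2\,\frac{\mu(s)}{\eta(s)},\qquad s\in E,$$
*where $C$ depends only on $r$, $c$ and $\|Q\|$.*

If $U_1=U_2$, $J=Q=I$, $E=\mathbb R$, and $M_2$ and $\mu$ are bounded, this is the bound $\|(is-A)^{-1}\|\lesssim M_0(s)/\eta(s)$ of [6, Theorem 1.1].

*Proof.* For $v\in U_2$ and $f\in X_1$, let $z=H_0J^*v-R_0f$ and $k=JK_1z$. Then $L_1z=isz+f$ and $G_1z=J^*(v-Qk)$. By (1),
$$\operatorname{Re}\langle f,H_0J^*v\rangle-M_0\|f\|^2\le\operatorname{Re}\langle f,z\rangle\le\operatorname{Re}\langle v,k\rangle-c\|k\|^2\le\frac{\|v\|^2}{4c}.$$
Taking $f=H_0J^*v/(2M_0)$ gives $\|H_0J^*\|^2\le M_0/c$. Therefore
$$b^2\le(1+\|Q\|)^2\,(r^{-1/2}+c^{-1/2})^2\,M_0m^2.$$
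Also $M_0\le M_0m^2/\eta$, since $\eta\le m\le m^2$. The claim now follows from (8) and $m^2\le(1+2/r)^2M_2^2\mu$. $\blacksquare$

### 3.2 Coupling to a system with bounded input and output

Replace the second node by a linear operator $A_2\colon D(A_2)\subseteq X_2\to X_2$ and operators $B_2\in\mathcal B(U_2,X_2)$, $C_2\in\mathcal B(X_2,U_2)$, $D_2\in\mathcal B(U_2)$ such that
$$\operatorname{Re}\langle A_2x+B_2u,x\rangle\le\operatorname{Re}\langle C_2x+D_2u,u\rangle,\qquad x\in D(A_2),\ u\in U_2.\tag{9}$$
Writing $u=-JK_1x_1$, define $A(x_1,x_2)=(L_1x_1,\,A_2x_2+B_2u)$ on the set of $(x_1,x_2)\in D(L_1)\times D(A_2)$ with $G_1x_1=J^*(C_2x_2+D_2u)$. Put $R_2(\lambda)=(\lambda-A_2)^{-1}$ and $P_2(\lambda)=C_2R_2(\lambda)B_2+D_2$.

**Theorem 3** ([6, Theorem 3.8]). *In this setting Theorem 1 holds with $\mu=1$, and with a constant $\kappa$ that also depends on $\|B_2\|$, $\|C_2\|$ and $\|D_2\|$.*

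*Proof.* Put $H_2=R_2B_2$. In Section 2, read $C_2R_2$ for $K_2R_2$ and $C_2x_2+D_2u$ for $K_2x_2$. The bounds (3) are now immediate, with $m\ge1$ a constant multiple of $M_2$. Equation (5) is exactly the second component of $(is-A)x=y$, and it gives $C_2x_2+D_2u=g+P_2u$. The rest of Steps 2–5 applies unchanged, with (9) as the passivity inequality for the second component. $\blacksquare$

Unlike the proofs in [6], none of these arguments uses the correspondence [5] between boundary nodes and system nodes.

## References

1. A. Aalto and J. Malinen, Compositions of passive boundary control systems, *Math. Control Relat. Fields* 3 (2013), 1–19.
2. K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
3. M. Fkirine and L. Paunonen, Polynomial stability of wind turbine tower models, arXiv:2503.22432.
4. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
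5. J. Malinen and O. J. Staffans, Conservative boundary control systems, *J. Differential Equations* 231 (2006), 290–312.
6. S. Nicaise, L. Paunonen and D. Seifert, Stability of abstract coupled systems, arXiv:2403.15253.
7. L. Paunonen, Stability and robust regulation of passive linear systems, *SIAM J. Control Optim.* 57 (2019); arXiv:1706.03224.
8. L. Paunonen and D. Seifert, Polynomial stability of a coupled wave-heat network, arXiv:2407.03252.
9. O. J. Staffans, Passive and conservative continuous-time impedance and scattering systems. Part I: Well-posed systems, *Math. Control Signals Systems* 15 (2002), 291–315.
10. J. Zhou, Weighted resolvent peaks and non-resonant caps for coupled contraction semigroups, arXiv:2612.01137.
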